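# Invariance of the Legendrian link class without common stabilizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallo extended the Lisca–Ozsváth–Stipsicz–Szabó invariant from Legendrian knots to links. We give a short proof of its invariance. Instead of connecting two open books by moves, we place their pages inside one larger page and compare both cycles with the cycle of that page. The proof uses neither Giroux's common stabilization theorem nor the connectivity of arc systems adapted to a link.

## 1. The theorem

Let $\mathbb F=\mathbb Z/2$. Let $(M,\xi)$ be a contact rational homology sphere, and let $L=L_1\cup\dots\cup L_n$ be an oriented link with null-homologous components.

A **marked page** for $L$ is a page $S$ of an open book on $M$, containing $L$ in its interior, together with disjoint properly embedded arcs $a_1,\dots,a_k$ such that:

- for $i\le n$, the arc $a_i$ meets $L$ once, transversely, in $L_i$, and the other arcs miss $L$;
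- the arcs cut $S$ into $n$ discs, each containing one cut-open component of $L$.

A contact form $\eta$ is **adapted** to an open book if $\eta>0$ on the binding and $d\eta>0$ on the interior of each page. A marked page is **compatible** with $\xi$ if $L$ is Legendrian and $\xi$ has a form adapted to its open book. These are the adapted open book decompositions of [Ca].

Push the ends of $a_i$ forward along $\partial S$ to obtain an arc $b_i$ crossing $a_i$ at one point $x_i$. Between $a_i$ and $b_i$ lie two thin triangles. Choose $z_i\in L_i$ outside all triangles, and $w_i\in L_i$ in a triangle at $x_i$. The orientation of $L_i$ dictates which of the two it passes through. If $h$ is the monodromy, put
$$\Sigma=S\cup -S,\qquad \alpha_i=b_i\cup h(b_i),\qquad \beta_i=a_i\cup a_i .$$
The second arc of each curve lies in $-S$, where it may be moved by any isotopy.

This is a Heegaard diagram $D$ for $L\subset -M$. Its complex $C(D)=cCFL^-(D)$ is freely generated over $\mathbb F[U]$ by $\mathbb T_\alpha\cap\mathbb T_\beta$. The differential counts holomorphic discs with $n_z=0$, weighted by $U^{n_w}$. Set
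$$\mathfrak L(D)=\{x_1,\dots,x_k\}.$$

An **equivalence** will mean an $\mathbb F[U]$-linear chain map that preserves the Spin$^c$ decomposition and the bigrading and induces an isomorphism on homology.

**Theorem** (Cavallo [Ca, Theorem 1.2]). *Let $D_1,D_2$ be the diagrams of compatible marked pages for Legendrian isotopic links. Then $\mathfrak L(D_j)$ is a cycle in the summand of $C(D_j)$ belonging to the Spin$^c$ structure $\mathfrak t_\xi$. There is an equivalence $C(D_1)\to C(D_2)$ sending $\mathfrak L(D_1)$ to $\mathfrak L(D_2)$.*

### Earlier proofs

The case $n=1$ is due to Lisca, Ozsváth, Stipsicz and Szabó [LOSS]. Their proof and Cavallo's have the same four parts:

1. Invoke Giroux's common stabilization theorem, in a relative form where each stabilizing curve meets $L$ at most once.
2. Connect any two adapted arc systems by admissible arc slides.
3. Follow the cycle through the triangle maps of an arc slide.
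4. Construct, case by case, an arc system suited to each stabilization.

Even the absolute stabilization theorem is difficult; see [BHH, LSV]. The other approaches I know also depend on it. The braid invariant of Baldwin, Vela-Vick and Vértesi [BVV] uses it together with a transverse Markov theorem. The sutured descriptions for knots [SV, EVZ] use its analogue for partial open books [HKM2].

### What is new

The proof below dispenses with all four parts. A page lying in a Heegaard surface determines a subcomplex with homology $\mathbb F[U]$. We put both given pages inside a third page $P$, and show that the cycle of $P$ generates the homology of both subcomplexes. To show this, we change the monodromy in a way that leaves the subcomplex unchanged and turns $(M,\xi)$ into the standard sphere. There the claim reduces to $\tau=g$ for a fibred knot.

Subcomplexes of this kind underlie the inclusion maps of [HKM2]. Related filtrations appear in [BV] and, for non-fibred surfaces, in [BW]. The use of sharp self-linking bounds to detect contact classes is Hedden's [He1, He2]. The new step is to combine a common page with a change of monodromy to prove invariance.

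### Quoted results

Besides Gray stability and Legendrian isotopy extension [Ge], we use the following standard facts. None involves the invariant $\mathfrak L$.

**(A) Heegaard moves.** Two Heegaard splittings of a sutured manifold have a common stabilization. Two diagrams for one splitting differ by isotopies and handleslides [Ju; JTZ, §2].

These moves between admissible diagrams, and changes of almost complex structure, induce equivalences of link complexes [OS1, OS3] and quasi-isomorphisms of sutured complexes $SFC$ [Ju]. In both theories, stabilization adds the new intersection point to each generator. The other maps count holomorphic discs or triangles.

**(B) Adapted forms** [Et, §3]. Let $\lambda$ be a Liouville form on a page $S$, from which a collar of the binding has been removed. The Thurston–Winkelnkemper construction gives an adapted form equal to $dt+\lambda$ on a neighbourhood $S\times[-\epsilon,\epsilon]$ whose slices lie in pages.

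Two forms $\eta_0,\eta_1$ adapted to the same open book are joined by a path of contact forms of the shape $(1-s)\eta_0+s\eta_1+K\mu$, where $\mu$ vanishes on the pages.

Every compact connected oriented surface with nonempty boundary is a page of an open book supporting $(S^3,\xi_{\rm st})$, obtained by plumbing positive Hopf bands onto a disc.

**(C) Existence of open books** [Gi; Et, §4; see also TN, §2.1]. Every Legendrian graph lies in the 1-skeleton $G$ of a contact cell decomposition, and a ribbon $P$ of $G$ is a page of a supporting open book. The ribbon is a thin surface thickening $G$, with tangent planes as close to $\xi$ as we wish. Its boundary is positively transverse to $\xi$, and $sl(\partial P)=-\chi(P)$.

**(D) The contact cycle.** Form the diagram above with no link, with arcs cutting the page into one disc, and with one basepoint $z$. Then $\{x_1,\dots,x_k\}$ is a cycle in $\widehat{CF}$. It lies in the Spin$^c$ structure of the supported contact structure and represents the Ozsváth–Szabó class of the open book [HKM1, Theorem 3.1; OS2, Proposition 4.6; HR].

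**(E) Nonvanishing in the sphere.** If a fibred knot of genus $g\ge1$ has a transverse representative in $(S^3,\xi_{\rm st})$ with $sl=2g-1$, then its cycle in (D) is not a boundary.

To see (E), write the transverse knot as a closed braid with $m$ strands and writhe $e$, so that $sl=e-m$ [Be]. Livingston's inequality $2\tau\ge e-m+1$ [Liv, §2] gives $\tau=g$. By the definitions of the two invariants, this says that the Ozsváth–Szabó class is nonzero [He1, Proposition 2.1, (3)⇔(4)].

## 2. Diagrams based on a page

This section uses no contact geometry. Let $S$ be a marked page. A Heegaard diagram $D$ for $L\subset -M$, with $\Sigma\subset M$, is **based on $S$** if:

1. $S$ is an oriented subsurface of $\Sigma$, and the basepoints are those of $S$.
2. We have $\alpha_i\cap S=b_i$ and $\beta_i\cap S=a_i$ for $i\le k$. The remaining curves, called **outer**, miss $S$.
3. Cutting either handlebody along the discs bounded by its outer curves leaves a product $S\times[0,1]$, with $S=S\times0$.

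The diagram of $S$ itself is an example, with no outer curves. By condition 3, the surface $\Sigma\setminus\operatorname{int}S$ with the outer curves is a sutured diagram for the manifold cut along $S$. Call it the **exterior diagram** $E$.

For a generator $\mathbf y$, let $\nu(\mathbf y)$ be the number of the points $x_1,\dots,x_k$ that do not belong to $\mathbf y$. Let $C_S(D)$ be the submodule spanned by the generators with $\nu=0$. Choose a set $v\supset w$ consisting of one point in each of the $2k$ thin triangles.

**Lemma 1.** *Every domain $\phi$ from $\mathbf y$ to $\mathbf y'$ with all $n_{z_i}(\phi)=0$ satisfies*
$$n_v(\phi)=\nu(\mathbf y)-\nu(\mathbf y').\tag{1}$$
*The diagram $D$ is admissible, $C_S(D)$ is a subcomplex, and deleting $x_1,\dots,x_k$ from generators gives*
$$C_S(D)\cong SFC(E)\otimes\mathbb F[U].\tag{2}$$

*Proof.* Every region of $S$ other than a thin triangle contains a point of $z$. So each half of $b_i$ has multiplicity zero on one side and a triangle on the other. Oriented towards $x_i$, that half occurs in $\partial\phi$ with the multiplicity of the triangle.

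The $\alpha$-part of $\partial\phi$ has boundary $\mathbf y'-\mathbf y$. Hence the multiplicities of the two triangles at $x_i$ add up to
$$|\mathbf y'\cap b_i|-|\mathbf y\cap b_i|.$$
Summing over $i$ proves (1). The same computation can be made along the arcs $a_i$.

Holomorphic discs have nonnegative domains, so the differential does not increase $\nu$. Thus $C_S(D)$ is a subcomplex.

By (1), a domain counted in this subcomplex vanishes on $S$. It therefore misses $w$. Its boundary on any curve through $S$ is a multiple of that curve, and hence zero. Such domains are exactly the domains of $E$. In the cylindrical formulation [Lip], their holomorphic representatives are those for $E$ together with constant strips at the $x_i$. This proves (2).

In the same way, a nonnegative periodic domain missing $z$ is a periodic domain of $E$. It is zero because the exterior of a page is a handlebody, which has $H_2=0$. So $D$ is admissible. ∎

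For the diagram of $S$ itself, $SFC(E)=\mathbb F$ and $C_S(D)=\mathbb F[U]\cdot\mathfrak L(D)$. In particular, $\mathfrak L(D)$ is a cycle.

The link played no role in the proof. If there is no link, and the arcs cut $S$ into one disc containing one basepoint, the same proof exhibits $SFC(E)$ as a subcomplex of $\widehat{CF}$.

Call a generator $\mathbf y\in C_S(D)$ **essential for $S$** if its image in $SFC(E)$ is a cycle and not a boundary. For example, $\mathfrak L$ is essential for $S$ in the diagram of $S$.

**Lemma 2.** *Let $D,D'$ be based on $S$, with generators $\mathbf y,\mathbf y'$ essential for $S$. There is an equivalence $C(D)\to C(D')$ sending $\mathbf y$ to $\mathbf y'$.*

*Proof.* **The diagrams differ by moves away from $S$.** Apply (A) to the exterior diagrams. After stabilizations and an ambient isotopy fixing $S$, the Heegaard surfaces agree. The outer curves then differ by isotopies and handleslides. Perform these in the whole diagram. A curve through $S$ that obstructs an isotopy is pushed aside. One that obstructs a handleslide is first slid over the same outer curve.

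Now the outer curves agree. Surger $\Sigma$ along the outer $\beta$-curves to obtain $\partial(S\times[0,1])$. For $i\le k$, the curve $\beta_i$ bounds a disc in this product. So the homotopy class of the arc $\beta_i\setminus S$, relative to its ends, is determined by $a_i$.

The two systems of such arcs are therefore isotopic in the surgered surface, outside $S$. In $\Sigma$ they differ by isotopies and slides over outer curves. Treat the $\alpha$-curves in the same way. All intermediate diagrams are based on $S$, and hence admissible.

**Each move induces a quasi-isomorphism on $C_S$.** This is clear for a stabilization. The other equivalences in (A) count discs or triangles missing $z$. Equation (1) holds for these too, because its proof uses only one family of curves, and we may take the family that does not move.

So each map is filtered by $\nu$, and its $\nu$-preserving part counts the discs or triangles that also miss $v$. Delete small discs around $z\cup v$ from $\Sigma$ to obtain a sutured diagram. The $\nu$-preserving part is the map of the same move on this sutured diagram, tensored with $\mathbb F[U]$. It is a quasi-isomorphism by (A). It splits according to $\nu$, and the summand $\nu=0$ is the restriction to $C_S$.

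Composing these maps gives an equivalence $f:C(D)\to C(D')$ that restricts to a quasi-isomorphism $C_S(D)\to C_S(D')$.

**The generators correspond.** Comparison with the diagram of $S$ itself shows that $H_*(C_S)\cong\mathbb F[U]$ for every diagram based on $S$. By (2), an essential generator represents the unique generator of this module. Hence
$$f(\mathbf y)=\mathbf y'+\partial c$$
for some $c\in C_S(D')$. These classes are nonzero in $H_*(C_S)$, so $\mathbf y$ and $\mathbf y'$ have the same bigrading and Spin$^c$ structure. We may therefore take $c$ homogeneous.

Define an $\mathbb F[U]$-linear map $H$ by $H(\mathbf y)=c$ and $H=0$ on all other generators. Then $f+\partial H+H\partial$ is an equivalence sending $\mathbf y$ to $\mathbf y'$. ∎

## 3. A common page

An isotopy of $M$ carries a marked page to one with an isomorphic diagram. In particular, we may freely remove a boundary collar from a page.

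**Proposition 3.** *Let $S_1,S_2$ be compatible marked pages for links Legendrian isotopic to $L$. There is a marked page $P$ for $L$, with connected boundary, genus $g\ge1$ and monodromy $h$, such that for $j=1,2$:*

*(a) Deleting neighbourhoods of some of the arcs of $P$ leaves a marked page $T_j$ isotopic to $S_j$.*

*(b) For some diffeomorphism $\psi_j$ of $P$ supported in $\operatorname{int}T_j$, the pair $(P,h\psi_j)$ is an open book of $S^3$. Its binding has a transverse representative in $\xi_{\rm st}$ with $sl=2g-1$.*

*Proof.* After contact isotopies, both given pages contain $L$.

**Step 1: Legendrian spines.** Cutting $S_j$ along the arcs that miss $L$ leaves $n$ annuli with cores $L_i$. Thus $S_j$ is $L\times[-1,1]$ with bands attached, and those arcs are the cocores of the bands.

Take the Liouville form $-r\,d\theta$ on the annuli, where $\theta$ runs along $L$ and $r\in[-1,1]$. Extend it over the bands as Weinstein handles to obtain a Liouville form $\lambda_j$ on $S_j$. Its skeleton $G_j$ consists of $L$ and one edge through each band, and $\lambda_j$ vanishes on vectors tangent to $G_j$. The backward Liouville flow gives embeddings
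$$\Phi_c:S_j\to S_j,\qquad \Phi_c^*\lambda_j=c\lambda_j\qquad(0<c\le1),$$
whose images shrink to $G_j$ as $c\to0$.

By (B), there is an adapted form $\eta_j$ equal to $dt+\lambda_j$ on $S_j\times[-\epsilon,\epsilon]$. Both $\eta_j$ and the given adapted form for $\xi$ vanish on $TL$, so every form in the path of (B) does too.

Gray's theorem therefore gives an isotopy carrying $\ker\eta_j$ to $\xi$ and moving $L$ through $\xi$-Legendrian links. Undo this motion of $L$ by a contact isotopy. After moving the open book, we may thus assume that $\ker\eta_j=\xi$. The graph $G_j$ is now Legendrian.

**Step 2: The page $P$.** Move the second open book by a contact isotopy that slides $L$ along itself. Arrange that the first $n$ arcs of the two pages meet $L$ at the same points, and that $G_1$ and $G_2$ have no common vertex. The graphs then meet only in $L$, near $L$.

Contact vector fields point in every direction, and curves in a 3-manifold are generically disjoint. So a further small contact isotopy of the second open book, supported away from $L$, gives $G_1\cap G_2=L$.

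Apply (C) to $G_1\cup G_2$ to obtain a graph $G$ with ribbon $P$. If $\partial P$ is disconnected, some edge of $G$ has different boundary components on its two sides. Add to $G$ a small Legendrian unknot with $tb=-1$ that crosses this edge at one point and otherwise lies on one side of $P$. This plumbs a positive Hopf band onto $P$, so the new ribbon is a page with one fewer boundary component. Repeat until $\partial P$ is connected. Since $G$ contains a cycle, $g\ge1$.

**Step 3: The arcs, and proof of (a).** Mark the points where the arcs of $S_j$ cross $G_j$, for both $j$. Move the arcs slightly, if necessary, so that these points are not vertices of $G$.

Cutting $G_1\cup G_2$ at the marks leaves $n$ trees, one for each component of $L$. Extend them to a spanning forest, still with $n$ components, of the cut graph $G$. Mark one point on each edge outside this forest. The arcs across $P$ at all the marks make $P$ a marked page.

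Delete neighbourhoods of the arcs whose marks did not come from $S_j$, and call the result $T_j$. It thickens the union of $G_j$ and some attached trees, so it is a regular neighbourhood of $G_j$ in $P$.

Since $TP$ is close to $\xi$, the surface $P$ is positively transverse to $\partial_t$ along $G_j$. Near $G_j$ it is therefore the graph, over $S_j$, of a function vanishing on $G_j$. Cutting off this function gives an isotopy of $P$, fixing $G_j$ and $\partial P$, after which
$$P\text{ coincides with }S_j\times0\text{ near }G_j.\tag{3}$$
Both $T_j$ and $S_j$ now shrink, with their arcs, onto the same neighbourhood of $G_j$. This proves (a).

**Step 4: Proof of (b).** Fix $j$, assume (3), and write $S,\lambda,\eta$ for $S_j,\lambda_j,\eta_j$. Let $\psi$ be a diffeomorphism of $S$ equal to the identity near $\partial S$, to be chosen below.

Let $\lambda_t$, for $0\le t\le1$, be a path of convex combinations from $\lambda$ to $\psi^*\lambda$, constant near its ends. On $S\times[0,1]$, the form $\eta'=dt+c\lambda_t$ satisfies
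$$\eta'\wedge d\eta'=c\,dt\wedge d\lambda_t+O(c^2).$$
Fix $c>0$ small enough that $\eta'$ is contact. For small $s>0$, define
$$\iota:S\times[0,1]\to S\times[-\epsilon,\epsilon],\qquad \iota(p,t)=(\Phi_{cs}(p),st).$$
Then $\iota^*\eta=s(dt+c\lambda)$. The image $Q$ of $\iota$ shrinks to $G_j$ as $s\to0$. By (3), we may choose $s$ so that
$$Q\cap P=\iota(S\times0)\subset\operatorname{int}T_j .$$

Remove $Q$ and glue in $(S\times[0,1],s\eta')$. Use $\iota$ along the bottom and sides, and $\iota\circ(\psi\times\mathrm{id})$ along the top. The forms match, giving a closed contact manifold $(M',\xi')$. It carries two open books.

*The first has page $S$.* Its monodromy is that of $S_j$ composed with $\psi^{\pm1}$. The new contact form is adapted to it because $d\lambda_t>0$. By varying $\psi$ we can obtain any monodromy. So by (B) we may choose $\psi$ such that $(M',\xi')\cong(S^3,\xi_{\rm st})$.

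*The second has page $P$.* Take the identity outside $Q$, and $\iota\circ(\psi\times\mathrm{id})$ on the new piece. This identifies $M'$ cut along $P$ with $M$ cut along $P$. On the boundary it is the identity except on one copy of $Q\cap P$. Hence $P$ is a page in $M'$, with monodromy $h\psi_j$ for some $\psi_j$ supported in $\operatorname{int}T_j$.

The contact structure has not changed near $P$. Therefore $\partial P$ is still a transverse knot, with self-linking number $-\chi(P)=2g-1$. ∎

## 4. Proof of the theorem

**Invariance.** Take $P$ from Proposition 3, and let $D$ be its diagram. By (a), we may regard $D_j$ as the diagram of $T_j$.

The diagram $D$ is also based on $T_j$. Its outer curves come from the deleted arcs, and cutting $P\times[0,1]$ along the corresponding discs leaves $T_j\times[0,1]$. Let $E_j$ be its exterior diagram. The cycle $\mathfrak L(D)$ belongs to $C_{T_j}(D)$; let $\mathbf u_j$ be its image in $SFC(E_j)$. We claim that $\mathbf u_j$ is not a boundary.

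Since $T_j$ is connected, we can discard $n-1$ of its arcs so that the rest cut it into one disc. The remaining arcs of $P$ then cut $P$ into one disc. Use these arcs, and one basepoint in $T_j$, to form the diagram (D) for the open book $(P,h\psi_j)$.

The map $\psi_j$ fixes every arc outside $T_j$. So this diagram has the same outer curves as $D$, and its exterior diagram is again $E_j$. By the remark after Lemma 1, $SFC(E_j)$ is a subcomplex of its complex $\widehat{CF}(-S^3)$. This inclusion sends $\mathbf u_j$ to the contact cycle, which is not a boundary by (b) and (E). The claim follows.

Thus $\mathfrak L(D)$ is essential for both $T_1$ and $T_2$. Applying Lemma 2 twice gives equivalences
$$C(D_1)\longrightarrow C(D)\longrightarrow C(D_2),\qquad \mathfrak L(D_1)\longmapsto\mathfrak L(D)\longmapsto\mathfrak L(D_2).$$

**The Spin$^c$ structure.** We have $\mathfrak s_w-\mathfrak s_z=\pm\mathrm{PD}[L]=0$ [OS1, Lemma 2.19]. So we may forget $L$ and $w$ and compute $\mathfrak s_z(\mathfrak L(D_j))$. With one basepoint, it equals $\mathfrak t_\xi$ by (D).

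With more basepoints, choose an arc $a_i$ having different discs on its two sides, and let $z_m$ lie in one of them. Erase $\alpha_i$, $\beta_i$ and $z_m$. In Morse-theoretic terms, this cancels the index 0 and 3 points on the flow line through $z_m$ against the index 1 and 2 points on the flow line through $x_i$.

These two flow lines and the two cancelling trajectories bound a disc. It is swept out by the flow lines through a path from $z_m$ to $x_i$ whose interior misses all curves. Hence the vector fields defining $\mathfrak s_z$ before and after the erasure agree outside a ball, and define the same Spin$^c$ structure. Induction on the number of basepoints gives $\mathfrak s_z(\mathfrak L(D_j))=\mathfrak t_\xi$. ∎

## References

- [Be] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983).
- [BHH] J. Breen, K. Honda, Y. Huang, *The Giroux correspondence in arbitrary dimensions*, arXiv:2307.02317.
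- [BV] J. Baldwin, D. S. Vela-Vick, *A note on the knot Floer homology of fibered knots*, Algebr. Geom. Topol. 18 (2018).
- [BVV] J. Baldwin, D. S. Vela-Vick, V. Vértesi, *On the equivalence of Legendrian and transverse invariants in knot Floer homology*, Geom. Topol. 17 (2013).
- [BW] F. Binns, S. Wan, *The next-to-top term of the knot Floer homology of some non-fibered knots*, arXiv:2608.03900.
- [Ca] A. Cavallo, *An invariant of Legendrian and transverse links from open book decompositions of contact 3-manifolds*, arXiv:1711.09508.
- [Et] J. Etnyre, *Lectures on open book decompositions and contact structures*, Clay Math. Proc. 5 (2006).
- [EVZ] J. Etnyre, D. S. Vela-Vick, R. Zarev, *Sutured Floer homology and invariants of Legendrian and transverse knots*, Geom. Topol. 21 (2017).
- [Ge] H. Geiges, *An Introduction to Contact Topology*, Cambridge University Press, 2008.
- [Gi] E. Giroux, *Géométrie de contact: de la dimension trois vers les dimensions supérieures*, Proc. ICM 2002, vol. II.
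- [He1] M. Hedden, *Notions of positivity and the Ozsváth–Szabó concordance invariant*, J. Knot Theory Ramifications 19 (2010).
- [He2] M. Hedden, *An Ozsváth–Szabó Floer homology invariant of knots in a contact manifold*, Adv. Math. 219 (2008).
- [HKM1] K. Honda, W. Kazez, G. Matić, *On the contact class in Heegaard Floer homology*, J. Differential Geom. 83 (2009).
- [HKM2] K. Honda, W. Kazez, G. Matić, *The contact invariant in sutured Floer homology*, Invent. Math. 176 (2009).
- [HR] Y. Huang, V. G. B. Ramos, *An absolute grading on Heegaard Floer homology by homotopy classes of oriented 2-plane fields*, J. Symplectic Geom. 15 (2017).
- [JTZ] A. Juhász, D. Thurston, I. Zemke, *Naturality and mapping class groups in Heegaard Floer homology*, Mem. Amer. Math. Soc. 273 (2021).
- [Ju] A. Juhász, *Holomorphic discs and sutured manifolds*, Algebr. Geom. Topol. 6 (2006).
- [Lip] R. Lipshitz, *A cylindrical reformulation of Heegaard Floer homology*, Geom. Topol. 10 (2006).
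- [Liv] C. Livingston, *Computations of the Ozsváth–Szabó knot concordance invariant*, Geom. Topol. 8 (2004).
- [LOSS] P. Lisca, P. Ozsváth, A. Stipsicz, Z. Szabó, *Heegaard Floer invariants of Legendrian knots in contact three-manifolds*, J. Eur. Math. Soc. 11 (2009).
- [LSV] J. Licata, M. Scharitzer, V. Vértesi, *The Giroux correspondence in dimension 3*, arXiv:2408.01079.
- [OS1] P. Ozsváth, Z. Szabó, *Holomorphic disks and topological invariants for closed three-manifolds*, Ann. of Math. 159 (2004).
- [OS2] P. Ozsváth, Z. Szabó, *Heegaard Floer homology and contact structures*, Duke Math. J. 129 (2005).
- [OS3] P. Ozsváth, Z. Szabó, *Holomorphic disks, link invariants and the multi-variable Alexander polynomial*, Algebr. Geom. Topol. 8 (2008).
- [SV] A. Stipsicz, V. Vértesi, *On invariants for Legendrian knots*, Pacific J. Math. 239 (2009).
- [TN] L. Tovstopyat-Nelip, *Quasipositive surfaces and decomposable Lagrangians*, arXiv:2006.14585.
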